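\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Ruin in the dual risk model with proportional gains:\\ a proof by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a surplus process that decreases at unit rate and, at renewal epochs, jumps from $u$ to $(1+a)u+C_i$, with $C_i$ exponential. Boxma, Frostig and Palmowski found the Laplace transforms of its ruin probability and ruin time by iterating a functional equation. We obtain both formulas by letting the process run past ruin and counting its zeros in two ways. There is no equation to iterate, no remainder to estimate, and no density or moment condition on the interarrival times. For their exit and dividend problems, with or without Brownian perturbation, a separate short argument gives explicit formulas in place of recursions and linear systems.
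\end{abstract}

\section{Introduction}

We study the dual risk model of Boxma, Frostig and Palmowski \cite{BFP}. A company spends money at rate $1$ and receives gains at the epochs $T_k=S_1+\dots+S_k$, with $T_0=0$. The $S_i$ are i.i.d.\ and positive, with distribution $F$ and Laplace--Stieltjes transform $\phi$. The $i$th gain multiplies the surplus by $c:=1+a>1$ and then adds $C_i$. The $C_i$ are i.i.d.\ exponential with rate $\mu$, independent of the $S_i$. With initial capital $x$, the surplus is
\begin{equation}\label{model}
U(t)=x-t+\sum_{i\geq 1:\,T_i\leq t}\bigl(aU(T_i-)+C_i\bigr),\qquad t\geq 0.
\end{equation}
Let $\tau_x$ be the first zero of $U$. For $x>0$, $\alpha\geq0$ and ${\rm Re}\,s>0$ put
\[
h(x):=\E_x\bigl[\e^{-\alpha\tau_x}1_{\tau_x<\infty}\bigr],\qquad
\tau(s,\alpha):=\int_0^\infty \e^{-sx}h(x)\,\dd x .
\]
When $\alpha=0$, the function $h$ is the ruin probability $R$.

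The main result of \cite{BFP} is a series for $\tau(s,\alpha)$. It is Theorem~2.1 there for $\alpha=0$ and Theorem~3.1 in general; all references to \cite{BFP} are to the arXiv version. The proof sets up a first-step integral equation, turns it into a functional equation by evaluating a triple integral, iterates, and passes to the limit.

Our purpose is to give a simpler proof. We do not stop $U$ at ruin, and we allow every real $x$. Then $U(T_k)$ is an affine function of $x$, so one linear substitution computes the transform of the discounted number of zeros of $U$. The same zeros are the end points of the periods in which $U$ is positive. Equating the two counts gives the series.

A second part of \cite{BFP} concerns exit times and barrier dividends when the arrivals are Poisson and $C_i\equiv0$. As a complement, we determine these quantities by a telescoping sum. This includes the dividends paid until ruin at level zero, which \cite{BFP} approximates and lists as an open problem.
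\medskip

\noindent
{\bf Related literature}.
The iteration method of \cite{BFP} comes from the study of reflected autoregressive processes; see Boxma et al.\ \cite{BMR,BLMP}. Dimitriou \cite{Dim} extends the ruin formulas to models with dependence, by the same method. We know of no other proof of them. The ingredients of our argument are classical. Harrison \cite{Har} studies ruin with compounding assets through the explicit form of the unstopped surplus. Brill and Posner \cite{BP} compare up- and down-crossings in queues. Christensen \cite{Chr} exploits lack of memory for overshoots of autoregressive sequences, and Boxma and Mandjes \cite{BM} use an exponential initial capital in affine risk models. What we add is the double count under the weight $\e^{-sx}$ on the whole real line.

Our exit and dividend formulas have the form known for L\'evy processes; see Kyprianou \cite{Kyp} and Bayraktar et al.\ \cite{BKY}. For processes with proportional downward jumps, exit problems are solved by van der Hofstad et al.\ \cite{HKPS} and by D'Auria and Palmowski \cite{DP}; see also \cite{PBRP} for scale functions given by resolvent series. Our construction is an instance of the method of steps for delay equations \cite{Hale}. No result of these works is used below.
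\medskip

\noindent
{\bf Organization of the paper}.
Section~\ref{sec:ruin} contains the whole proof of the main theorem. Section~\ref{sec:exit}, which is independent of it, treats exit times and dividends. Section~\ref{sec:further} lists two questions.

\section{The ruin probability and the time to ruin}\label{sec:ruin}

Fix $\alpha\geq0$. Write $s_k:=s/c^k$ and
\begin{equation}\label{J}
\bar\phi(s):=\frac{1-\phi(s)}{s},\qquad
J(s):=\frac{\mu\,\phi(s+\alpha)}{c\mu-s},\qquad
P_k(s):=\prod_{j=0}^{k-1}J(s_j),
\end{equation}
with $P_0=1$. The answer will involve the two series
\[
A(s):=\sum_{k=0}^\infty P_k(s)\,\bar\phi(s_k+\alpha),\qquad
B(s):=\sum_{k=1}^\infty P_k(s).
\]
First let $0<s<c\mu$. Then all summands and integrands below are nonnegative, so Tonelli's theorem justifies every interchange. Also $B(s)<\infty$, because $J(s_k)\to\phi(\alpha)/c<1$.

Let \eqref{model} define $U$ for all $x\in\mathbb R$ and all $t\geq0$. From $U(T_k)=c\,(U(T_{k-1})-S_k)+C_k$ we get
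\[
x=\frac{U(T_k)}{c^k}+\sum_{j=1}^k\Bigl(\frac{S_j}{c^{j-1}}-\frac{C_j}{c^j}\Bigr).
\]
Hence, with the $S_j$ and $C_j$ held fixed, the substitution $y=U(T_k)$ gives
\begin{equation}\label{subst}
\e^{-sx-\alpha T_k}\,\dd x=M_k\,\e^{-s_ky}\,\dd y,\qquad
M_k:=\prod_{j=1}^k\frac1c\,\e^{-(s_{j-1}+\alpha)S_j+s_jC_j}.
\end{equation}
The factors of $M_k$ are independent, and the $j$th has mean $J(s_{j-1})$. Using also the lack of memory of $C_k$, we have
\begin{equation}\label{means}
\E[M_k]=P_k(s),\qquad
\E[M_k1_{C_k>y}]=P_k(s)\,\e^{(s_k-\mu)y}\quad(k\geq1,\ y>0).
\end{equation}
We now evaluate
\[
I(s):=\int_{-\infty}^\infty\e^{-sx}\,\E_x\Bigl[\sum_{t\geq0:\,U(t)=0}\e^{-\alpha t}\Bigr]\dd x
\]
in two ways. Paths on which some $U(T_k)$ or $U(T_k-)$ equals zero can be ignored: for fixed $S_j$ and $C_j$, this happens for only countably many $x$.
\medskip

\noindent
{\em First count: by interarrival intervals.}
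The interval $(T_k,T_{k+1})$ contains a zero exactly when $y=U(T_k)$ lies in $(0,S_{k+1})$, and that zero is $T_k+y$. Since $S_{k+1}$ is independent of $M_k$, \eqref{subst} and \eqref{means} give
\[
I(s)=\sum_{k=0}^\infty\E\Bigl[M_k\int_0^{S_{k+1}}\e^{-(s_k+\alpha)y}\,\dd y\Bigr]=A(s).
\]

\noindent
{\em Second count: by periods of positive surplus.}
The process can leave $(0,\infty)$ only by drifting to zero, and can enter it only by a jump. So the zeros are precisely the finite right end points of the maximal time intervals on which $U>0$. Such an interval starts at time $0$ if $x>0$, and its expected contribution is $h(x)$. One starts at $T_k$, $k\geq1$, if $U(T_k-)<0<U(T_k)$, that is, if $y=U(T_k)$ lies in $(0,C_k)$. The process starts afresh from $y$ at $T_k$, so given the past this interval contributes $\e^{-\alpha T_k}h(y)$ on average. Now \eqref{subst} and \eqref{means} give
\[
I(s)=\tau(s,\alpha)+\sum_{k=1}^\infty\E\Bigl[M_k\int_0^{C_k}\e^{-s_ky}h(y)\,\dd y\Bigr]
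=\tau(s,\alpha)+B(s)\,\tau(\mu,\alpha).
\]

Comparing the counts, we see that $A(s)$ is finite and
\begin{equation}\label{main}
\tau(s,\alpha)=A(s)-B(s)\,\tau(\mu,\alpha),\qquad
\tau(\mu,\alpha)=\frac{A(\mu)}{1+B(\mu)},
\end{equation}
where the second formula is the case $s=\mu$ of the first.

This already determines $h$, and it extends by the identity theorem to all $s$ in $\Omega:=\{{\rm Re}\,s>0\}\setminus\{c\mu,c^2\mu,\dots\}$. To see that $A$ and $B$ are analytic there, take a compact subset of $\Omega$ and $r\in(0,\mu]$ with $r\leq{\rm Re}\,s$ on it. Both $\phi$ and $\bar\phi$ are Laplace transforms of positive measures, and $|c\mu-r/c^j|/|c\mu-s/c^j|=1+O(c^{-j})$ uniformly. So the terms of $A(s)$ and $B(s)$ are bounded in modulus by a constant times those of the convergent series $A(r)$ and $B(r)$.

Since $P_{k+1}(s)=P_k(s)J(s_k)$, formula \eqref{main} is the following statement, whose proof is thus complete.

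\begin{theorem}[{\cite[Theorems 2.1 and 3.1]{BFP}}]\label{thm:main}
Let $a>0$ and $\alpha\geq0$, let $F$ be any distribution on $(0,\infty)$, and let $J$, $P_k$ and $\bar\phi$ be as in \eqref{J}. For $s\in\Omega$,
\[
\tau(s,\alpha)=\sum_{k=0}^\infty H\Bigl(\frac{s}{(1+a)^k}\Bigr)\prod_{j=0}^{k-1}J\Bigl(\frac{s}{(1+a)^j}\Bigr),
\]
where $H(s):=\bar\phi(s+\alpha)-J(s)\,\tau(\mu,\alpha)$ and
\[
\tau(\mu,\alpha)=
\frac{\sum_{k=0}^\infty P_k(\mu)\,\bar\phi\bigl(\frac{\mu}{(1+a)^k}+\alpha\bigr)}
{1+\sum_{k=0}^\infty P_k(\mu)\,\phi\bigl(\frac{\mu}{(1+a)^k}+\alpha\bigr)\frac{(1+a)^k}{(1+a)^{k+1}-1}} .
\]
For $\alpha=0$ this is the Laplace transform of the ruin probability $R$.
\end{theorem}

\noindent
{\bf Remark 1.}
The singularities of the series at $c\mu,c^2\mu,\dots$ are removable, because $\tau(\cdot,\alpha)$ is analytic in the right half-plane.
\medskip

\noindent
{\bf Remark 2.}
The count avoids a step that the iteration requires. After $n$ iterations there is a remainder $P_n(s)\tau(s_n,\alpha)$. If $\alpha=0$, $0<s<c\mu$ and $F$ has a finite mean, then $c^nP_n(s)$ has a positive limit, so the remainder tends to a positive multiple of $\lim_{x\to\infty}R(x)$. One must therefore prove separately that this limit is zero. That is not hard, but the first-step equation cannot supply it, since $R\equiv1$ also solves that equation \cite[Remark 1]{BFP}. In the proof above there is no choice between solutions to be made.

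\section{Exit problems and barrier dividends}\label{sec:exit}

In this section $C_i\equiv0$ and gains arrive as a Poisson process with rate $\lambda>0$. The term $-t$ in \eqref{model} is replaced by an independent Brownian motion $X(t)$ with drift $\eta$ and variance $\sigma^2$. We allow either $\sigma>0$, or $\sigma=0$ and $\eta=-1$. These are the models of Sections 5 and 4 of \cite{BFP}, respectively.

Fix $q\geq0$ and $0\leq\ell<b$, and let $x\in[\ell,b]$. Let $d$ be the first time that $U=\ell$, and let $u:=\inf\{t\geq 0:U(t)>b\}$. Let $U^b$ be the surplus when everything above $b$ is paid out at once, $L^b(t)$ the total paid by time $t$, and $d^b$ the first time that $U^b=\ell$. We determine
\begin{gather*}
\rho_\ell(x):=\E_x[\e^{-qd}1_{d<u}],\qquad
\mu_\ell(x):=\E_x[\e^{-qu}1_{u<d}],\\
v_\ell(x):=\E_x\Bigl[\int_0^{d^b}\e^{-qt}\,\dd L^b(t)\Bigr].
\end{gather*}
With $L_k:=b/c^k$, the functions $\rho_N$, $\mu_N$ and $v_N$ of \cite{BFP} are the case $\ell=L_N$.
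\medskip

\noindent
{\em Step 1: Three solutions of the generator equation.}
The generator of $U$, minus $q$, is
\[
\mathcal Gf(x):=\tfrac{\sigma^2}{2}f''(x)+\eta f'(x)-(\lambda+q)f(x)+\lambda f(cx).
\]
Put $\mathcal Dg:=\frac{\sigma^2}{2}g''-\eta g'-(\lambda+q)g$ and $\Delta:=\sqrt{\eta^2+2(\lambda+q)\sigma^2}$. For $y\geq0$ let
\[
w(y):=\begin{cases}
\bigl(\e^{(\eta+\Delta)y/\sigma^2}-\e^{(\eta-\Delta)y/\sigma^2}\bigr)/\Delta,&\sigma>0,\\
\e^{(\lambda+q)y},&\sigma=0.
\end{cases}
\]
Differentiation shows that $\mathcal Dw=0$ and that $\mathcal D(w\circledast g)=g$ for continuous $g$, where $\circledast$ is convolution on $[0,\infty)$.

For a smooth function $g$ on $[0,\infty)$ define
\begin{equation}\label{gk}
g_0:=g,\qquad g_{k+1}(y):=-\lambda\int_0^yw(y-z)\,g_k(cz)\,\dd z .
\end{equation}
Extend each $g_k$ by zero to $y<0$, and set
\begin{equation}\label{S}
\mathcal Sg(x):=\sum_{k=0}^\infty g_k(L_k-x),\qquad x\geq0.
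\end{equation}
This sum has finitely many nonzero terms when $x>0$, and it vanishes when $x>b$. Since $\mathcal Dg_{k+1}(y)=-\lambda g_k(cy)$, the operator $\mathcal G$ maps the $k$th term to $(\mathcal Dg_k)(L_k-x)-(\mathcal Dg_{k+1})(L_{k+1}-x)$. The sum telescopes:
\begin{equation}\label{tele}
\mathcal G\mathcal Sg(x)=(\mathcal Dg)(b-x),\qquad x\in(0,b)\setminus\{L_1,L_2,\dots\}.
\end{equation}
Let $m(y):=\eta+\lambda a(b-y)+qy$. Then $\mathcal G$ maps $1$ to $-q$ and $b-x$ to $-m(b-x)$. By \eqref{tele}, the functions
\begin{equation}\label{WZG}
\begin{gathered}
W:=\mathcal Sw,\qquad Z:=1+q\,\mathcal S(w\circledast1),\\
G(x):=b-x+\mathcal S(w\circledast m)(x)
\end{gathered}
\end{equation}
therefore solve $\mathcal Gf=0$ on the set in \eqref{tele}. We have $W(x)=0$ for $x>b$, while $Z(x)=1$ and $G(x)=b-x$ for $x\geq b$. If $\sigma>0$, then also $W(b)=0$, $Z'(b)=0$ and $G'(b)=-1$.

We check their regularity on $[0,b]$. Let $\|g_k\|$ be the maximum of $|g_k|$ on $[0,L_k]$. By \eqref{gk}, $\|g_{k+1}\|\leq\lambda w(b)L_{k+1}\|g_k\|$, so $\sum_k\|g_k\|<\infty$. On $[0,L_{k+1}]$ the first derivative of $g_{k+1}$, and the second if $\sigma>0$, is bounded by a constant times $\|g_k\|$. These derivatives vanish at $0$ whenever $g_k(0)=0$, which for our three choices of $g$ fails only if $\sigma=0$, $g=w$ and $k=0$. Thus $W,Z,G$ are $C^2$ on $[0,b]$ if $\sigma>0$. If $\sigma=0$ they are $C^1$ there, apart from a corner of $W$ at $L_1$.
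\medskip

\noindent
{\em Step 2: Optional stopping.}
The times $d\wedge u$ and $d^b$ are a.s.\ finite. Indeed, in each time interval $[nb,(n+1)b]$, independently and with the same positive probability, no gain arrives and $X$ falls by at least $b$.

Apply It\^o's formula to $\e^{-qt}f(U(t))$ for $f=W$ and $f=Z$. Stopped at $d\wedge u$, these processes are bounded martingales. Since $W(U(u))=0$ and $Z(U(u))=1$,
\begin{equation}\label{stop1}
W(x)=W(\ell)\rho_\ell(x),\qquad Z(x)=Z(\ell)\rho_\ell(x)+\mu_\ell(x).
\end{equation}
By the boundary values in Step 1, a dividend $\dd L^b$ leaves $Z(U^b)$ unchanged and raises $G(U^b)$ by $\dd L^b$, whether it is paid continuously or as a lump sum. So $\e^{-qt}Z(U^b(t))$ and $\e^{-qt}G(U^b(t))-\int_0^t\e^{-qz}\,\dd L^b(z)$, stopped at $d^b$, are martingales. Letting $t\to\infty$, by bounded and monotone convergence,
\begin{equation}\label{stop2}
Z(x)=Z(\ell)\,\E_x[\e^{-qd^b}],\qquad G(x)=G(\ell)\,\E_x[\e^{-qd^b}]-v_\ell(x).
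\end{equation}
Finally, $W(x)=w(b-x)>0$ just below $b$, and $Z(b)=1$. Hence \eqref{stop1} and \eqref{stop2} force $W(\ell)\neq0$ and $Z(\ell)\neq0$, and we may divide.

\begin{theorem}\label{thm:exit}
Let $W$, $Z$ and $G$ be given by \eqref{WZG}. For $q\geq0$, $0\leq\ell<b$ and $\ell\leq x\leq b$,
\begin{gather*}
\rho_\ell(x)=\frac{W(x)}{W(\ell)},\qquad
\mu_\ell(x)=Z(x)-\frac{Z(\ell)}{W(\ell)}\,W(x),\\
v_\ell(x)=\frac{G(\ell)}{Z(\ell)}\,Z(x)-G(x).
\end{gather*}
\end{theorem}

\noindent
{\bf Remark 3.}
The terms of \eqref{S} are elementary. Denoting Laplace transforms by hats, we have $\hat w(\theta)=1/(\frac{\sigma^2}{2}\theta^2-\eta\theta-\lambda-q)$ and
\[
\hat g_k(\theta)=(-\lambda/c)^k\,\hat g(\theta/c^k)\prod_{j=0}^{k-1}\hat w(\theta/c^j).
\]
This is a rational function for each of the three choices of $g$.
\medskip

\noindent
{\bf Remark 4.}
For $\ell=L_N$, Theorem~\ref{thm:exit} determines the same functions as Theorems 4.1, 4.2, 5.1 and 5.2 of \cite{BFP}, using at most $N+1$ terms of \eqref{S}. It replaces the coefficient recursions and linear systems of those theorems and does not rederive them. For $\ell=0$ it gives the exact value function asked for in item (iii) of \cite[Section 6]{BFP}.

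\section{Suggestions for further research}\label{sec:further}

(i) For hyperexponential gains with rates $\mu_1<\dots<\mu_K$, the weights in \eqref{subst} have finite mean only when $s<c\mu_1$, whereas the unknown constants are the values of the transform at all the $\mu_i$. It would be useful to obtain these constants by a direct count when $\mu_K\geq c\mu_1$.

\noindent
(ii) Theorem~\ref{thm:exit} makes the dependence of the dividends on $b$ explicit. One could use it to find the best barrier, and to decide when a barrier strategy is optimal.

\begin{thebibliography}{99}

\bibitem{BKY} E. Bayraktar, A.E. Kyprianou and K. Yamazaki (2013). On optimal dividends in the dual model. {\em ASTIN Bulletin} {\bf 43}, 359--372.

\bibitem{BFP} O. Boxma, E. Frostig and Z. Palmowski (2023). A dual risk model with additive and proportional gains: ruin probability and dividends. {\em Adv. Appl. Probab.} {\bf 55}, 549--580. arXiv:2012.00415.

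\bibitem{BLMP} O. Boxma, A. L\"opker, M. Mandjes and Z. Palmowski (2020). A multiplicative version of the Lindley recursion. arXiv:2003.00936.

\bibitem{BM} O. Boxma and M. Mandjes (2021). Affine storage and insurance risk models. {\em Math. Oper. Res.} {\bf 46}, 1282--1302.

\bibitem{BMR} O. Boxma, M. Mandjes and J. Reed (2016). On a class of reflected AR(1) processes. {\em J. Appl. Probab.} {\bf 53}, 818--832.

\bibitem{BP} P.H. Brill and M.J.M. Posner (1977). Level crossings in point processes applied to queues: single-server case. {\em Oper. Res.} {\bf 25}, 662--674.

\bibitem{Chr} S. Christensen (2010). Phasetype distributions, autoregressive processes and overshoot. arXiv:1008.0756.

\bibitem{DP} B. D'Auria and Z. Palmowski (2026). Exit problems for additive-increase and multiplicative-decrease Markov-modulated processes. arXiv:2609.36269.

\bibitem{Dim} I. Dimitriou (2025). On dual risk models with proportional gains and dependencies. {\em Probab. Engrg. Inform. Sci.} {\bf 39}, 156--187. arXiv:2402.12178.

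\bibitem{Hale} J.K. Hale (1977). {\em Theory of Functional Differential Equations}. Springer.

\bibitem{Har} J.M. Harrison (1977). Ruin problems with compounding assets. {\em Stochastic Process. Appl.} {\bf 5}, 67--79.

\bibitem{HKPS} R. van der Hofstad, S. Kapodistria, Z. Palmowski and S. Shneer (2021). Unified approach for solving exit problems for additive-increase and multiplicative-decrease processes. arXiv:2102.00438.

\bibitem{Kyp} A.E. Kyprianou (2006). {\em Introductory Lectures on Fluctuations of L\'evy Processes with Applications}. Springer.

\bibitem{PBRP} Z. Palmowski, N. Beelders, L. Ramsden and A.D. Papaioannou. L\'evy processes with partially stochastic resetting. Preprint (cited from memory).

\end{thebibliography}

\end{document}
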